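\documentclass[reqno]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\na}{\nabla}
\newcommand{\ep}{\epsilon}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Lorent's generalization of Reshetnyak's theorem]
{An elementary proof of Lorent's generalization of Reshetnyak's compactness theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lorent proved that if the symmetric parts of the gradients of two weakly converging sequences $u_k$, $v_k$ approach each other, then $\na v_k-R\na u_k\to0$ in $L^1$ for a single rotation $R$. The $v_k$ must be asymptotically orientation preserving, and the dilatations of the $u_k$ must have a sufficiently integrable common bound. We give a short proof of this theorem and of the underlying rigidity theorem for a pair of maps, under slightly weaker hypotheses. The proof rests on the identity $\dv\cof\na u=0$. It uses no quantitative rigidity estimate and no dimension theory, and it assumes nothing from the theory of mappings of finite dilatation.
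\end{abstract}
\maketitle

A Sobolev map whose gradient takes values in $SO(n)$ is a rigid motion. Lorent \cite{lor} extended this form of Liouville's theorem to pairs of maps, replacing the identity by a map of integrable dilatation which need not be invertible. He then extended Reshetnyak's compactness theorem in the same way. Our purpose is to prove both results by elementary means.

Throughout, $n\geq2$. For a matrix $A$ we write $\|A\|$ for the operator norm, $|A|$ for the Euclidean norm and $S(A)=\sqrt{A^TA}$. We fix a finite exponent $P_n$ with
\begin{equation}\label{Pn}
P_2=1,\qquad P_n>n-1\ \text{ for }n\geq3.
\end{equation}

\begin{theorem}\label{T1}
Let $\Omega\subset\R^n$ be open and connected and let $u,v\in W^{1,n}_{loc}(\Omega;\R^n)$. Suppose that a.e.\ in $\Omega$
\[
\|\na u\|^n\leq K\det\na u\qquad\text{and}\qquad \na v=M\na u,
\]
where $1\leq K\in L^{P_n}_{loc}(\Omega)$ and $M:\Omega\to SO(n)$ is measurable. Then $\na v=R\na u$ a.e.\ for a constant $R\in SO(n)$.
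\end{theorem}

In Theorem 1 of \cite{lor} one has $u\in W^{1,n}$ and $v\in W^{1,1}$, both Jacobians are positive, and $S(\na u)=S(\na v)$. The polar decomposition then provides $M$, and $|\na v|=|\na u|\in L^n$, so that result is a special case. We allow the Jacobians to vanish because we will apply Theorem \ref{T1} to weak limits, which may be constant.

The classical result for sequences is the following.

\begin{theorem}[Reshetnyak \cite{res}]\label{T2}
Let $\Omega$ be bounded, open and connected. If $v_k$ converges weakly in $W^{1,1}(\Omega;\R^n)$ and $\dist(\na v_k,SO(n))\to0$ in $L^1$, then $\na v_k$ converges in $L^1$ to a constant rotation.
\end{theorem}

We will not use Theorem \ref{T2}. It is the case $u_k=Id$ of the main theorem.

\begin{theorem}\label{T3}
Let $\Omega\subset\R^n$ be bounded, open and connected. Let $u_k\rightharpoonup u$ in $W^{1,n}(\Omega;\R^n)$ and $v_k\rightharpoonup v$ in $W^{1,1}(\Omega;\R^n)$. Suppose that $\det\na u_k>0$ and $\|\na u_k\|^n\leq K\det\na u_k$ a.e.\ for every $k$, where $K\in L^{P_n}(\Omega)$. If
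\begin{equation}\label{hyp}
|\{\det\na v_k\leq0\}|\to0\qquad\text{and}\qquad\int_\Omega|S(\na v_k)-S(\na u_k)|\,dx\to0,
\end{equation}
then there is $R\in SO(n)$ such that $\int_\Omega|\na v_k-R\na u_k|\,dx\to0$.
\end{theorem}

Theorem 3 of \cite{lor} has the same conclusion and the same assumptions on $\Omega$ and on the dilatation. It assumes that $\operatorname{sgn}(\det\na v_k)\to1$ in $L^1$ and that, for some $p\in[1,n]$ and $q=\frac{p(n-1)}{p-1}$, the $v_k$ converge weakly in $W^{1,p}$, the $u_k$ converge weakly in $W^{1,q}$, and $S(\na v_k)-S(\na u_k)\to0$ in $L^p$. Since $p\geq1$ and $q\geq n$, Theorem \ref{T3} contains all these cases.

\subsection*{On sharpness}
Example 1 of \cite{lor} shows that $P_2=1$ cannot be lowered. We do not address the best exponent for $n\geq3$.

\subsection*{Connections with earlier work}
Ciarlet and Mardare \cite{cm} treated the case of a fixed $C^1$ map $u$ with positive Jacobian. In the plane, Stoilow factorization gives another approach to rigidity \cite{lor2}, and quantitative results for quasiregular maps \cite{lor3}. The only earlier proof of the general theorem that we know is that of \cite{lor}. It uses the rigidity estimate of Friesecke, James and M\"uller \cite{fjm}, the openness and discreteness theorems of \cite{is,vm}, and Chernavskii's theorem on branch sets \cite{ch}. It also needs the regularity of inverse maps, the $BV$ chain rule and the higher integrability of Jacobians. None of these is used here.

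Several of our ingredients are adapted from known arguments. The continuity of $u$ is due to Vodop'yanov and Gol'dstein \cite{vg}, and we recall the usual proof by weak monotonicity \cite{man}. Case (i) of Lemma \ref{Llog} and its use in Lemma \ref{Lcons}(a) follow the proofs in \cite{vm} and especially \cite{oz} that $u$ has totally disconnected fibres. Applying Liouville's theorem to $v\circ u^{-1}$ is the starting point of \cite{lor}. We do this through sums over fibres, a standard device for quasiregular maps \cite[Chapter 14]{hkm}; compare also \cite{sv}. Proving Theorem \ref{T2} by weak continuity of minors goes back to James and Kinderlehrer \cite{jk}, and Kupferman, Maor and Shachar \cite{kms} combined this with truncation on Riemannian manifolds. Lemma \ref{Ltr} is in the spirit of \cite{af,cdm}, with the truncation level chosen by averaging as in \cite{dms}. We have not found elsewhere the continuation argument, which consists of case (ii) of Lemma \ref{Llog} and Section \ref{Scont}.

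\section{Proof sketch}

We write $J=\det\na u$ and $C=\cof\na u$. A rigid motion is a map $L(y)=Qy+b$ with $Q\in SO(n)$.

\subsection{Sketch of Theorem \ref{T1}}
Where $u$ has multiplicity one, Liouville's theorem gives a rigid motion $L$ for which $E=\{v=L\circ u\}$ has interior points. We must show that $E=\Omega$. The nonzero singular values of a difference of two rotations come in pairs. Formally, this makes $\log|v-L\circ u|$ subharmonic in the metric $\na u^T\na u$, and the corresponding Caccioppoli inequality gives $\dv(\one_EC)=0$. If $u$ were the identity, this would say that $\one_E$ is constant. Now the equation persists when $u$ is replaced by any map which is locally a smooth function of $u$. By the Stone--Weierstrass theorem such maps approximate the identity uniformly, and this is enough.

\subsection{Sketch of Theorem \ref{T3}}
We have $\na v_k\approx R_k\na u_k$ with $R_k(x)\in SO(n)$. Hence the entries of $R_k\det\na u_k$ are approximately $n\times n$ minors of $\na(u_k,v_k)$, and after a truncation they pass to the limit. This shows that $u,v$ satisfy the hypotheses of Theorem \ref{T1}, which gives $R$. It also gives strong convergence, because $|R_k-R|^2=2n-2R:R_k$ is affine in $R_k$.

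\section{Proof of Theorem \ref{T1}}

Gradients of scalar functions are columns, the divergence of a matrix is taken by rows, and $C\na u^T=\na u\,C^T=J\,Id$. We use four standard facts.

\smallskip
\emph{Piola's identity.} If $w\in W^{1,n}_{loc}$ then $\dv\cof\na w=0$. As $\cof\na w\in L^{n/(n-1)}_{loc}$, this may be tested with any compactly supported $W^{1,n}$ function.

\emph{Liouville's theorem.} If $w\in W^{1,1}$ on a ball and $\na w\in SO(n)$ a.e., then $w$ is a rigid motion. Indeed $\Delta w=\dv\cof\na w=0$, so $w$ is smooth and $2|\na^2w|^2=\Delta|\na w|^2=0$.

\emph{Sobolev's inequality on spheres.} Let $f\in W^{1,s}(B_{r_0}(x))$, where $s>n-1$, or $s=1$ and $n=2$. For a.e.\ $r<r_0$ the trace of $f$ on $\partial B_r(x)$ is continuous and
\begin{equation}\label{sph}
\big(\osc_{\partial B_r(x)}f\big)^s\leq c\,r^{s-n+1}\int_{\partial B_r(x)}|\na f|^s.
\end{equation}

\emph{The area formula} \cite{haj}. For $u\in W^{1,1}_{loc}(\Omega;\R^n)$ there is a Borel set $\Omega_0\subset\Omega$ of full measure such that, for every Borel $f\geq0$,
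\begin{equation}\label{area}
\int_\Omega f\,|J|\,dx=\int_{\R^n}\ \sum_{x\in\Omega_0\cap u^{-1}(y)}f(x)\,dy.
\end{equation}

We first recall why $u$ is continuous. Fix $x$ and $i$. For a.e.\ small $r$, let $t=\max_{\partial B_r(x)}u^i$ and test Piola's identity with $\phi=\one_{B_r(x)}(u^i-t)_+$. This gives $\int_{\{\phi>0\}}J=0$. Hence $\na u=0$ a.e.\ on $\{\phi>0\}$, and so $\phi=0$. The same argument applies to $-u^i$. By \eqref{sph}, the essential oscillation $\omega(r)$ of $u^i$ on $B_r(x)$ therefore satisfies $\omega(r)^n/r\leq c\int_{\partial B_r(x)}|\na u|^n$. The right side is integrable in $r$ and $\omega$ is monotone, so $\omega(r)\to0$ as $r\to0$. Thus $u$ has a continuous representative. So does $v$, which satisfies the same dilatation inequality.

Since $SO(n)$ is compact, it suffices to prove the theorem on each member of an exhaustion of $\Omega$ by relatively compact domains. For the rest of this section we may therefore assume that $\Omega$ is bounded, $K\in L^{P_n}(\Omega)$, and $u,v\in W^{1,n}(\Omega)$ are bounded and continuous. We take $M$ to be Borel. We also assume that $u$ is not constant, as otherwise there is nothing to prove.

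\begin{lemma}\label{Llog}
Let either
\begin{enumerate}
\item[(i)] $h=u-a$ with $a\in\R^n$, and $m=n$; or
\item[(ii)] $h=v-L\circ u$ with $L$ a rigid motion, and $m=2$.
\end{enumerate}
Then there are continuous functions $f_\ep\in W^{1,n}(\Omega;[0,1])$ with $\na f_\ep=\na u^TY_\ep$ such that, as $\ep\to0$,
\[
f_\ep\to\one_{\{h=0\}}\ \text{ at every point},\qquad |Y_\ep|^mJ\to0\ \text{ in }L^1_{loc}(\Omega).
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{Llog}]
Put $A=Id$ in case (i), and $A=M-Q$ with $Q=\na L$ in case (ii). In both cases
\begin{equation}\label{struct}
\na h=A\na u,\qquad \dv(AC)=0,\qquad m\|A\|^2\leq|A|^2.
\end{equation}
This is clear in case (i). In case (ii) we have $AC=\cof\na v-QC$. The singular values of $A$ are the numbers $|\lambda-1|$, where $\lambda$ runs over the eigenvalues of the rotation $Q^TM$. Nonreal eigenvalues come in conjugate pairs and $-1$ has even multiplicity, so the largest singular value occurs at least twice.

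For $\ep\in(0,1)$ let
\[
\rho=\sqrt{|h|^2+\ep^2},\qquad \ell=\log(\Lambda/\rho),\qquad X=A^Th/\rho,
\]
where the constant $\Lambda$ is so large that $\ell\geq2$ for all such $\ep$. Then $\na\rho=\na u^TX$ and $m|X|^2\leq|A|^2$. Let $g(\rho)=\rho^{-m}\ell^{1-m}$ and $0\leq\varphi\in C_c^\infty(\Omega)$. Testing $\dv(AC)=0$ with $\varphi^mg(\rho)h$ gives
\begin{equation}\label{test}
\int\varphi^m\big(g|A|^2+\rho g'|X|^2\big)J=-m\int\varphi^{m-1}(\rho\ell)^{1-m}\,X\cdot C\na\varphi.
\end{equation}
Since $\rho g'=-\big(m-\frac{m-1}{\ell}\big)g<0$ and $m|X|^2\leq|A|^2$, the bracket on the left is at least $\frac{m-1}{m}|A|^2(\rho\ell)^{-m}$. If $m>2$ then $|A|$ is constant, and we multiply \eqref{test} by $|A|^{m-2}$. In either case $Z=|A|/(\rho\ell)$ satisfies
\[
\int(\varphi Z)^mJ\leq c\int(\varphi Z)^{m-1}|C|\,|\na\varphi|.
\]
From $|C|\leq c\|\na u\|^{n-1}$ we get
\[
|C|^m\leq c\,(KJ)^{\frac{m(n-1)}{n}}=c\,J^{m-1}(K^{n-1})^{\frac mn}J^{1-\frac mn}\leq c\,J^{m-1}(K^{n-1}+J).
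\]
As $Z$ is bounded for each $\ep$, H\"older's inequality yields
\begin{equation}\label{cacc}
\int(\varphi Z)^mJ\leq c\int(K^{n-1}+J)|\na\varphi|^m.
\end{equation}
The right side is finite and independent of $\ep$. Now let $\kappa_\ep=\log\log(\Lambda/\ep)$ and $f_\ep=\kappa_\ep^{-1}\log\ell$. This function takes values in $[0,1]$, equals $1$ on $\{h=0\}$, and tends to $0$ elsewhere. Its gradient is $\na u^TY_\ep$ with $Y_\ep=-X/(\kappa_\ep\rho\ell)$. Since $|Y_\ep|\leq Z/\kappa_\ep$ and $\kappa_\ep\to\infty$, the lemma follows from \eqref{cacc}.
\end{proof}

\begin{lemma}\label{Lcons}
\textup{(a)} Every $x\in\Omega$ is the centre of arbitrarily small balls $B$ with $u(x)\notin u(\partial B)$. In particular $\int_UJ>0$ for every nonempty open $U\subset\Omega$.

\textup{(b)} If $L$ is a rigid motion and $E=\{v=L\circ u\}$, then $\dv(\one_EC)=0$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{Lcons}]
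(a) Use case (i) of Lemma \ref{Llog} with $a=u(x)$. We have $|\na f_\ep|\leq K^{1/n}(|Y_\ep|^nJ)^{1/n}$, so by H\"older's inequality $\na f_\ep\to0$ in $L^s_{loc}$ for $s=nP_n/(P_n+1)$. By \eqref{Pn}, $s=1$ if $n=2$ and $s>n-1$ otherwise. It follows that $\one_{\{u=a\}}$ has zero distributional gradient. As $u$ is not constant, $|\{u=a\}|=0$.

Along a sequence $\ep\to0$ we have $\int_{\partial B_r(x)}|\na f_\ep|^s\to0$ for a.e.\ small $r$. The $f_\ep$ are continuous and converge everywhere, so \eqref{sph} shows that $\one_{\{u=a\}}$ is constant on $\partial B_r(x)$ for a.e.\ small $r$. Since $|\{u=a\}|=0$, this constant is $0$ for a.e.\ such $r$, which is the first claim. In particular $u$ is constant on no ball, so $J$ cannot vanish a.e.\ on a ball.

(b) Use case (ii). For $\varphi\in C_c^\infty(\Omega)$, testing Piola's identity with $\varphi f_\ep$ gives
\[
\int_EC\na\varphi=\lim_{\ep\to0}\int f_\ep\,C\na\varphi=-\lim_{\ep\to0}\int\varphi\,Y_\ep J=0.\qedhere
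\]
\end{proof}

\begin{lemma}\label{Lloc}
There is a rigid motion $L$ such that $v=L\circ u$ on a nonempty open set.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{Lloc}]
Call a pair of open balls $B\Subset\Omega$, $D\subset\R^n$ \emph{admissible} if $D$ meets $u(B)$ but not $u(\partial B)$. Such pairs exist by Lemma \ref{Lcons}(a). For a bounded Borel function $f$, let $f^B(y)$ be the sum of $f$ over $B\cap\Omega_0\cap u^{-1}(y)$. By \eqref{area}, $f^B$ is integrable and $\int\psi f^B\,dy=\int_B\psi(u)fJ\,dx$ for bounded Borel $\psi$.

Let $(B,D)$ be admissible and $\psi\in C_c^\infty(D)$. Then $\psi(u)$ vanishes near $\partial B$. Testing Piola's identity with $\one_B\psi(u)$ and with $\one_B\psi(u)v^i$ gives
\[
\int_B(\na\psi)(u)\,J=0,\qquad\int_B\big(v^i\,(\na\psi)(u)+\psi(u)M^Te_i\big)J=0.
\]
In other words,
\begin{equation}\label{push}
\na(1^B)=0\qquad\text{and}\qquad\na(v^B)=M^B\qquad\text{weakly in }D.
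\end{equation}
So the multiplicity $1^B$ equals a constant integer $N(B,D)$ a.e.\ in $D$. It is positive because $N(B,D)|D|=\int_{B\cap u^{-1}(D)}J>0$.

Choose an admissible pair for which $N=N(B,D)$ is least. If $N\geq2$, some $y\in D$ has two preimages in $B$. By Lemma \ref{Lcons}(a) there are disjoint balls $B',B''\subset B$ around them and a ball $D'\subset D$ around $y$ such that $(B',D')$ and $(B'',D')$ are admissible. Then $2N\leq N(B',D')+N(B'',D')\leq N$, which is absurd.

Hence $N=1$, so for a.e.\ $y\in D$ our sums have exactly one term. In particular $M^B\in SO(n)$ a.e.\ in $D$. By \eqref{push} and Liouville's theorem, $v^B$ agrees a.e.\ in $D$ with a rigid motion $L$, and
\[
\int_{B\cap u^{-1}(D)}|v-L\circ u|\,J\,dx=\int_D|v^B-L|\,dy=0.
\]
By continuity and Lemma \ref{Lcons}(a), $v=L\circ u$ on $B\cap u^{-1}(D)$.
\end{proof}

\subsection{Proof of Theorem \ref{T1} completed}\label{Scont}
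Take $L$ from Lemma \ref{Lloc}. The set $E=\{v=L\circ u\}$ is closed in $\Omega$ and has an interior point $x_0$. We must show that $E=\Omega$, so suppose there is $x_1\in\Omega\setminus E$. Let $\mathcal A$ be the algebra of functions on $\Omega$ which, near each point, have the form $\psi\circ u$ for some $\psi\in C^\infty(\R^n)$ depending on the point.

\smallskip
\emph{Step 1. On each compact subset of $\Omega$ the identity is a uniform limit of maps with components in $\mathcal A$.}

Given $x\neq x'$, Lemma \ref{Lcons}(a) provides a ball $B\Subset\Omega$ around $x$ with $x'\notin B$ and $u(x)\notin u(\partial B)$. Take a smooth $\psi$ which equals $1$ at $u(x)$ and vanishes near $u(\partial B)$. Then $\one_B\psi(u)$ belongs to $\mathcal A$ and separates $x$ from $x'$. Since $\mathcal A$ contains the constants, the Stone--Weierstrass theorem applies.

\smallskip
\emph{Step 2. If $\Psi$ has components in $\mathcal A$, then $\dv(\one_E\cof\na\Psi)=0$.}

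The claim is local, so let $\Psi=\psi\circ u$ with $\psi:\R^n\to\R^n$ smooth. Then $\cof\na\Psi=H(u)C$ with $H=\cof\na\psi$. By Lemma \ref{Lcons}(b), the product rule and Piola's identity for $\psi$,
\[
\dv\big(H(u)\one_EC\big)_i=\one_E\sum_j\big(C\na(H_{ij}\circ u)\big)_j=\one_EJ\sum_j(\partial_jH_{ij})(u)=0.
\]

\emph{Step 3. The contradiction.}

Join $x_0$ to $x_1$ by a smooth path $\gamma:[0,1]\to\Omega$. For a mollifier $\eta$ put
\[
\xi(x)=\int_0^1\eta(x-\gamma(t))\,\gamma'(t)\,dt,\qquad\sigma(x)=\dv\xi(x)=\eta(x-x_0)-\eta(x-x_1).
\]
If $\spt\eta$ is small enough, then $\xi$ is supported in an open set $U\Subset\Omega$, the support of $\sigma$ misses $\partial E$, and $\int_E\sigma=1$. Choose a smooth $\chi:\R^n\to[0,1]$ equal to $1$ near $\partial E$ and to $0$ near $\spt\sigma$. Choose $0<\delta<\dist(\spt\xi,\partial U)$ such that $\chi=0$ on the $\delta$-neighbourhood of $\spt\sigma$. Take $\Psi$ from Step 1 with $|\Psi(x)-x|<\delta$ on $U$, and set
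\[
\Phi(x)=x+\chi(x)\big(\Psi(x)-x\big),\qquad x\in U.
\]
Then $\xi\circ\Phi\in W^{1,n}(U)$ has compact support. Moreover $\sigma(\Phi)\det\na\Phi=\sigma$, because $\Phi$ is the identity on the $\delta$-neighbourhood of $\spt\sigma$ and both sides vanish outside it. Finally $\dv(\one_E\cof\na\Phi)=0$ in $U$: near $\partial E$ this is Step 2, and away from $\partial E$ it is Piola's identity. Testing with $\xi\circ\Phi$ gives
\[
0=\int_{E\cap U}\cof\na\Phi:\na(\xi\circ\Phi)=\int_{E\cap U}\sigma(\Phi)\det\na\Phi=\int_E\sigma=1.
\]
This contradiction shows that $v=L\circ u$ in $\Omega$. \qed

\section{Preliminary lemma for Theorem \ref{T3}}

We need two more standard facts, for a ball $B\subset\R^n$.

\smallskip
\emph{Weak continuity of the Jacobian} (see \cite{ball}). If $f_k,f\in W^{1,n}(B;\R^n)$ and $\na f_k\rightharpoonup\na f$ in $L^n$, then $\det\na f_k\to\det\na f$ in distributions.

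\emph{Lipschitz truncation} (see \cite[Proposition A.1]{fjm}). For $f\in W^{1,1}(B;\R^n)$ and $\lambda>0$ there is a Lipschitz map $w$ such that, with $c$ independent of $f$ and $\lambda$,
\begin{equation}\label{trunc}
|\na w|\leq c\lambda,\qquad|\{w\neq f\}|\leq\frac c\lambda\int_{\{|\na f|>\lambda\}}|\na f|.
\end{equation}

\begin{lemma}\label{Ltr}
Let $v_k\in W^{1,1}(B;\R^n)$ and $\na v_k=F_k+T_k$, where $F_k$ is bounded in $L^n$ and $T_k\to0$ in $L^1$. Then there are Lipschitz maps $w_k$ and measurable sets $G_k\subset B$ such that
\[
|B\setminus G_k|\to0\qquad\text{and}\qquad\na w_k-\one_{G_k}F_k\to0\ \text{ in }L^n(B).
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{Ltr}]
Let $w$ be the truncation of $v_k$ at level $\lambda$, and put
\[
G=\{w=v_k\}\cap\{|F_k|\leq\lambda/2\},\qquad\tau_k(\lambda)=\lambda^{n-1}\int_{\{|F_k|>\lambda/2\}}|F_k|.
\]
Where $|\na v_k|>\lambda$ we have $|\na v_k|\leq2|F_k|\one_{\{|F_k|>\lambda/2\}}+2|T_k|$. Also, $|\na w-\one_GF_k|$ is at most $c\lambda$ on $B$ and equals $|T_k|$ a.e.\ on $G$. With \eqref{trunc} and Chebyshev's inequality, these two observations give
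\begin{equation}\label{level}
\lambda^n|B\setminus G|+\int_B|\na w-\one_GF_k|^n\leq c\,\tau_k(\lambda)+c\,\lambda^{n-1}\|T_k\|_{L^1}.
\end{equation}
Choose $2\leq\mu_k\to\infty$ with $\mu_k^{2n}\|T_k\|_{L^1}\to0$. By Fubini's theorem $\int_0^\infty\tau_k(\lambda)\frac{d\lambda}{\lambda}=c\int_B|F_k|^n$, which is bounded. So there is $\lambda_k\in[\mu_k,\mu_k^2]$ with $\tau_k(\lambda_k)\leq c/\log\mu_k$. For $\lambda=\lambda_k$ the right side of \eqref{level} tends to $0$.
\end{proof}

\subsection{Proof of Theorem \ref{T3} completed}
Write $J_k=\det\na u_k$ and $J'=\det\na v$, and note that $K\geq1$. Where $\det\na v_k>0$, the polar decomposition gives a measurable $R_k\in SO(n)$ with $|\na v_k-R_k\na u_k|=|S(\na v_k)-S(\na u_k)|$. Elsewhere put $R_k=Id$. Then
\[
|\na v_k-R_k\na u_k|\leq|S(\na v_k)-S(\na u_k)|+2|\na u_k|\one_{\{\det\na v_k\leq0\}}.
\]
Since $\na u_k$ is bounded in $L^n$, \eqref{hyp} implies
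\begin{equation}\label{close}
\na v_k-R_k\na u_k\to0\quad\text{in }L^1(\Omega).
\end{equation}
Hence $R_k\na u_k\rightharpoonup\na v$ in $L^n$, and $v\in W^{1,n}_{loc}$.

\smallskip
\emph{Step 1. Passage to the limit in the minors.}

Fix a ball $B\subset\Omega$, apply Lemma \ref{Ltr} with $F_k=R_k\na u_k$, and let $\theta_k=\one_{G_k}$. Since $|B\setminus G_k|\to0$,
\begin{equation}\label{weak}
\theta_k\na u_k\rightharpoonup\na u,\qquad\theta_kR_k\na u_k\rightharpoonup\na v,\qquad\na w_k\rightharpoonup\na v\qquad\text{in }L^n(B).
\end{equation}
By Lemma \ref{Ltr} and H\"older's inequality, $\det\na w_k-\theta_kJ_k$ and $\na w_k(\cof\na u_k)^T-\theta_kJ_kR_k$ tend to $0$ in $L^1(B)$. The $(i,j)$ entry of $\na w_k(\cof\na u_k)^T$ is the Jacobian of the map obtained from $u_k$ by replacing $u_k^j$ with $w_k^i$. Weak continuity of the Jacobian therefore gives, in distributions on $B$,
\begin{equation}\label{minors}
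J_k\to J,\qquad\theta_kJ_k\to J',\qquad\theta_kJ_kR_k\to\na v\,C^T.
\end{equation}

\emph{Step 2. There is $R\in SO(n)$ with $\na v=R\na u$ a.e.\ in $\Omega$.}

Since $0\leq\theta_k\leq1$ and $\|R_k\|=1$, \eqref{minors} implies
\begin{equation}\label{ineq}
\|\na v\,C^T\|\leq J'\leq J\quad\text{a.e.\ in }B.
\end{equation}
The first two sequences in \eqref{weak} satisfy $K^{-1}\|\cdot\|^n\leq\theta_kJ_k$. For $0\leq\varphi\in C_c^\infty(B)$ the convex functional $F\mapsto\int\varphi K^{-1}\|F\|^n$ is weakly lower semicontinuous on $L^n$. So
\[
\max\{\|\na u\|^n,\|\na v\|^n\}\leq KJ'\leq KJ\quad\text{a.e.\ in }B.
\]
Where $J'=0$ both gradients vanish, and we put $M=Id$. Where $J'>0$ we have $J>0$, and we put $M=\na v(\na u)^{-1}=\na v\,C^T/J$. There \eqref{ineq} reads $\|M\|\leq\det M\leq1$. Together with $0<\det M\leq\|M\|^n$ this forces $\|M\|=\det M=1$, that is, $M\in SO(n)$. As $B$ was arbitrary, Theorem \ref{T1} applies in $\Omega$ and provides $R$.

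\smallskip
\emph{Step 3. Strong convergence.}

Now $J'=J$ and $\na v\,C^T=JR$, so by \eqref{minors}
\[
\theta_kJ_k|R_k-R|^2=2n\,\theta_kJ_k-2R:(\theta_kJ_kR_k)\to2nJ-2nJ=0
\]
in distributions on $B$. These functions are nonnegative, so they tend to $0$ in $L^1_{loc}(B)$. Since
\[
|(R_k-R)\na u_k|^n\leq cKJ_k|R_k-R|^2,
\]
with $K$ finite a.e.\ and $|B\setminus G_k|\to0$, it follows that $(R_k-R)\na u_k\to0$ in measure on $B$. This holds for every ball in the bounded set $\Omega$, hence on $\Omega$. The sequence is bounded in $L^n(\Omega)$, so it tends to $0$ in $L^1(\Omega)$. With \eqref{close} this gives $\na v_k-R\na u_k\to0$ in $L^1(\Omega)$. \qed

\end{document}
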